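# A characterization of the elliptic Harnack inequality for subordinate Brownian motions and unimodal jump kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition for an isotropic unimodal Lévy process on $\mathbb R^d$ to satisfy the scale-invariant elliptic Harnack inequality. No scaling, doubling or transience is assumed. In particular we determine which subordinate Brownian motions satisfy the inequality, answering a question of Malmquist and Murugan. The same condition is necessary and sufficient for every symmetric operator with comparable measurable coefficients. Hence, in this class, the inequality is stable under bounded perturbations of the coefficients. We also show that for a fixed subordinator the inequality can hold up to a prescribed dimension and fail in all higher dimensions.

## 1. Introduction

Kim, Song and Vondraček [KSV] proved the scale-invariant Harnack inequality for subordinate Brownian motions whose Laplace exponent is a complete Bernstein function, comparable at infinity to a regularly varying function of index in $(0,1)$. Later work weakened these hypotheses and produced counterexamples. Malmquist and Murugan [MM] asked for necessary and sufficient conditions, and [M] gave a partial answer. We give a complete one.

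### Setting

Let $d\ge1$ and $a\ge0$, and let $j:(0,\infty)\to[0,\infty)$ be non-increasing with $\int(1\wedge|y|^2)j(|y|)\,dy<\infty$. Assume $(a,j)\ne(0,0)$. Let $X$ be the Lévy process with generator
$$\mathcal Lu(x)=a\Delta u(x)+\mathrm{p.v.}\int(u(x+y)-u(x))\,j(|y|)\,dy .$$
These are exactly the non-constant isotropic unimodal Lévy processes [W], and they include all subordinate Brownian motions. Put
$$K(r)=\frac1{r^2}\Big(a+\int_{|y|<r}|y|^2j(|y|)\,dy\Big),\qquad L(r)=\int_{|y|\ge r}j(|y|)\,dy,$$
$$h=K+L,\qquad \kappa(r)=\frac{K(r)}{h(r)}\in(0,1],\qquad q(r)=\frac{r^dj(r)}{h(r)} .$$
When $\kappa(r)$ is small, $X$ typically leaves a ball of radius $r$ by a jump much longer than $r$.

A *form of type $(a,j)$* is
$$\mathcal E(u,v)=\int A\nabla u\cdot\nabla v\,dx+\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy ,$$
where the matrix $A(x)$ and the kernel $J(x,y)$ are symmetric and measurable and, for some $\Lambda\ge1$,
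$$\Lambda^{-1}a\,\mathrm{Id}\le A\le\Lambda a\,\mathrm{Id},\qquad \Lambda^{-1}j(|x-y|)\le J(x,y)\le\Lambda j(|x-y|).$$
Harmonic functions for $\mathcal E$ are bounded weak solutions (Section 2), and their suprema and infima are essential ones. Let $H(r)\in[1,\infty]$ be the best constant such that
$$\sup_{B(x,r)}u\le H(r)\inf_{B(x,r)}u$$
for all $x$ and all $u$ that are nonnegative on $\mathbb R^d$ and harmonic in $B(x,2r)$.

For $X$ we use the definition of [KSV]. A Borel function $u:\mathbb R^d\to[0,\infty)$, possibly unbounded, is harmonic in $D$ if $u(x)=\mathbb E_xu(X_{\tau_U})$ for all open $U\Subset D$ and $x\in U$. Here $\tau_U$ is the exit time. Let $H_X(r)$ be the corresponding best constant, with pointwise suprema and infima.

We say that $\mathrm{EHI}(I)$ holds if the relevant constant is bounded over $r\in I$.

### Results

**Theorem 1.** *Let $I$ be $(0,1]$, $[1,\infty)$ or $(0,\infty)$. The following are equivalent.*

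1. *Some form of type $(a,j)$ satisfies $\mathrm{EHI}(I)$.*
2. *Every form of type $(a,j)$ satisfies $\mathrm{EHI}(I)$.*
3. *The Lévy process $X$ satisfies $\mathrm{EHI}(I)$.*
4. *There is $N\ge2$ such that every $r\in I$ with $\kappa(r)<1/N$ satisfies*
$$j(s)\le N\,j(s+r)\quad\text{for all }s\ge r,\tag{A}$$
$$q(r)\ge\kappa(r)^N.\tag{B}$$
5. *There are $\varepsilon\in(0,\frac12]$ and $N\ge2$ such that, for $r\in I$, (A) holds whenever $\kappa(r)\le\varepsilon$, and $q(r)\ge1/N$ whenever $\kappa(r)=\varepsilon$.*

No condition is needed at scales where $\kappa$ is not small, because of the following bound.

**Theorem 2.** *There is $C=C(d,\Lambda)$ such that every form of type $(a,j)$ satisfies*
$$H(r)\le\exp\big(C\kappa(r)^{-1/2}\big)\qquad\text{for all }r>0 .$$
*The exponent $1/2$ is optimal.*

Now let $X$ be a subordinate Brownian motion with Laplace exponent $\phi(\lambda)=a\lambda+\int(1-e^{-\lambda t})\mu(dt)$, so that $j(s)=\int(4\pi t)^{-d/2}e^{-s^2/4t}\mu(dt)$. Put $\iota(\lambda)=\lambda\phi'(\lambda)/\phi(\lambda)$.

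**Corollary 3.** *$X$ satisfies $\mathrm{EHI}(I)$ if and only if there is $N\ge2$ such that every $r\in I$ with $\iota(r^{-2})<1/N$ satisfies (A) and*
$$r^dj(r)\ge\phi(r^{-2})\,\iota(r^{-2})^N .$$
*If $\phi$ is a complete Bernstein function, (A) may be replaced by $j(r)\le Nj(2r)$.*

**Corollary 4.**

*(a) For each integer $d_0\ge1$ there is a subordinator whose subordinate Brownian motion in $\mathbb R^d$ satisfies $\mathrm{EHI}((0,\infty))$ for $d\le d_0$ and fails $\mathrm{EHI}((0,1])$ for $d>d_0$.*

*(b) There are Laplace exponents $\phi_1\asymp\phi_2$ on $(0,\infty)$ such that, in every dimension, $\mathrm{EHI}((0,\infty))$ holds for $\phi_1$ and $\mathrm{EHI}((0,1])$ fails for $\phi_2$.*

Thus no criterion in terms of $\phi$ can be independent of the dimension. Also, comparability of kernels preserves EHI, but comparability of Dirichlet forms does not.

### Previous results

- Grzywny [G] proved EHI under weak lower scaling of the characteristic exponent, which amounts to $\inf_I\kappa>0$. His theorem covers $d\ge3$, and all $d$ for subordinate Brownian motions.
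- Kim and Mimica [KM] and Grzywny and Kwaśnicki [GK] covered processes with $\kappa\to0$, such as geometric stable processes, under scaling conditions on $\phi'$ or $j$. See [CC] for related boundary results.
- The closest result is due to Malmquist [M]. He considers Lévy processes with $a=0$ and $j(2s)\ge cj(s)$ for all $s$. He proves EHI if, along a sequence of scales with bounded ratios, either $K\ge cL$ or $K\le C(r^dj)^\epsilon L^{1-\epsilon}$. The latter is essentially (B), which is therefore due to him as a sufficient condition for doubling kernels.
- Counterexamples and sufficient conditions for failure appear in [GK, MM, M].
- For measurable kernels, Harnack inequalities and their stability are known under power-type scaling assumptions; see [DKP, CKW]. For diffusions and graphs, stability is the theorem of Barlow and Murugan [BM].

The new results here are the necessity of (A) and (B), their sufficiency without doubling, stability for arbitrary $(a,j)$, and the single-scale bound of Theorem 2. The proofs use none of the results just listed.

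### Method

A Sobolev inequality need not hold, since $j$ may be integrable. The main observation (Lemma 6) is that De Giorgi's iteration still works. On a level set of volume $|B_\rho|$, the cutoff error is of order $\rho h(\rho)$, while the Faber–Krahn constant is of order $h(\rho)$. The function $h$ cancels, and the remaining factor $\rho$ drives the iteration.

We also use Moser's logarithmic argument [Mo], nonlocal tails as in [DKP], and the positive cross term in the nonlocal energy inequality as in [CCV, Co]. Testing EHI on the harmonic measure of a distant set is an idea from [BC, GK, MM].

## 2. Preliminaries

Constants $c,C>0$ depend only on $d$ and $\Lambda$, unless a subscript indicates otherwise. We write $B_r=B(0,r)$, and $\omega$ for the area of the unit sphere. A *cutoff* is a compactly supported Lipschitz function with values in $[0,1]$.

The functions $K,L$ are continuous. The definitions and the monotonicity of $j$ give, for $t\ge1$,
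$$r^dj(r)\le CK(r),\qquad t^{-2}\le\frac{h(tr)}{h(r)}\le1,\qquad t^{-2}\le\frac{K(tr)}{K(r)}\le t^d,\qquad -\frac{rh'(r)}{h(r)}=2\kappa(r).\tag{1}$$
In particular $t^{-2}\le\kappa(tr)/\kappa(r)\le t^{d+2}$.

Translating, dilating, and multiplying $\mathcal E$ by a constant preserve our class and $\Lambda$. They also preserve $\kappa,q,H$ at corresponding scales. We may therefore move any given scale to $1$ and assume $h(1)=1$. We call such a form *normalized*.

*Chaining* means applying a Harnack inequality along overlapping balls. If the inequality holds with constant $M\ge2$ on balls of radius $s$ centred on a segment of length $r\ge s$, the resulting constant is at most $M^{Cr/s}$.

### Weak solutions

Let $\mathcal F$ be the space of $f\in L^2$ of finite energy, with $f\in H^1$ if $a>0$. Gradient terms are omitted if $a=0$. This space is complete, and it is stable under normal contractions and under multiplication by bounded Lipschitz functions.

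For open $D$, let $\mathcal V(D)$ consist of the $u\in L^\infty(\mathbb R^d)$ with $\eta u\in\mathcal F$ for every cutoff $\eta$ supported in $D$. It is stable under composition with Lipschitz functions. For $u\in\mathcal V(D)$ and $\varphi\in\mathcal F$ compactly supported in $D$, the integrals defining $\mathcal E(u,\varphi)$ converge absolutely. We call $u$ *subharmonic* in $D$ if $\mathcal E(u,\varphi)\le0$ for all such $\varphi\ge0$. It is *superharmonic* if $-u$ is subharmonic, and *harmonic* if it is both.

Let $v\in\mathcal V(D)$ and $w=(v-k)_+$, and let $\eta$ be a cutoff supported in $D$. Expanding the integrands gives
$$\mathcal E(\eta w,\eta w)+\iint\eta(x)^2w(x)(v(y)-k)_-J(x,y)\,dx\,dy=\mathcal E(v,\eta^2w)+\Gamma_\eta(w),\tag{2}$$
where
$$\Gamma_\eta(w)=\int w^2A\nabla\eta\cdot\nabla\eta+\frac12\iint w(x)w(y)(\eta(x)-\eta(y))^2J(x,y)\,dx\,dy .$$

### Poincaré and Faber–Krahn inequalities

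Let $\Omega$ be open and convex. Let $\mathcal E_\Omega$ denote $\mathcal E$ with all integrations restricted to $\Omega$, and put
$$P(s)=\iint_{x,y\in\Omega,\ |x-y|<s}(f(x)-f(y))^2\,dx\,dy .$$
Then
$$K(r)\,r^{-d}P(r)\le C\,\mathcal E_\Omega(f,f).\tag{3}$$
Indeed, dividing segments into $n$ equal parts gives $P(ns)\le n^{d+2}P(s)$. Hence $P(s)\ge(s/2r)^{d+2}P(r)$ for $s\le r$. Write $j(|z|)1_{|z|<r}=\int_{(0,r]}1_{|z|<s}\,\pi(ds)$ a.e., with $\pi$ a positive measure. Integrating against $\pi$ gives the jump part of (3). The local part is $P(r)\le Cr^{d+2}\int_\Omega|\nabla f|^2$.

Since $j$ is non-increasing,
$$|E|\le|B_\rho|\quad\Longrightarrow\quad\int_{E^c}j(|x-y|)\,dy\ge L(\rho)\ \text{ for all }x.\tag{4}$$
Suppose $f\in\mathcal F$ vanishes outside such a set $E$. By (4), $\mathcal E(f,f)\ge cL(\rho)\|f\|_2^2$. With $\Omega=\mathbb R^d$ we also have $P(2\rho)\ge|B_\rho|\,\|f\|_2^2$. Together with (3), this gives
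$$\mathcal E(f,f)\ge c\,h(\rho)\|f\|_2^2\qquad\text{if }|\{f\ne0\}|\le|B_\rho|.\tag{5}$$

### The logarithmic estimate

If $u\ge\delta>0$ on $\mathbb R^d$ and $u$ is superharmonic in $B_{2r}$, then
$$r^{-2d}\iint_{B_r\times B_r}(\log u(x)-\log u(y))^2\,dx\,dy\le C/\kappa(r).\tag{6}$$
To see this, take a cutoff $\eta$ supported in $B_{2r}$ and equal to $1$ on $B_r$, with $\mathcal E(\eta,\eta)\le Cr^dh(r)$. Test with $\eta^2/u$, using the identity
$$(u_x-u_y)\Big(\frac{\eta_x^2}{u_x}-\frac{\eta_y^2}{u_y}\Big)=(\eta_x-\eta_y)^2-u_xu_y\Big(\frac{\eta_x}{u_x}-\frac{\eta_y}{u_y}\Big)^2$$
(where $u_x=u(x)$, and so on) and its analogue for gradients. Since $(u_x-u_y)^2/(u_xu_y)\ge(\log u_x-\log u_y)^2$, we get $\mathcal E_{B_r}(\log u,\log u)\le\mathcal E(\eta,\eta)$. Now apply (3) with $\Omega=B_r$ and distance $2r$.

## 3. Estimates valid for every kernel

For a ball $B$, let $\mathcal F(B)$ be the functions in $\mathcal F$ that vanish a.e. outside $B$. By (5), for bounded $f$ there is a unique $G_Bf\in\mathcal F(B)$ with $\mathcal E(G_Bf,\varphi)=\int f\varphi$ for all $\varphi\in\mathcal F(B)$.

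**Lemma 5.** *If $0\le f\le1$ on $B_r$, then $0\le G_{B_r}f\le C/h(r)$.*

*Proof.* Normalize with $r=1$ and put $\psi=G_{B_1}f$. Testing with $\psi_-$ gives $\psi\ge0$. For $k\ge0$, testing with $w=(\psi-k)_+$ gives
$$\mathcal E(w,w)+\iint w(x)(\psi(y)-k)_-J(x,y)\,dx\,dy\le\int w.\tag{7}$$
Let $m(k)=|\{\psi>k\}|$ and suppose $m(k)\le|B_\rho|$. There are two consequences.

First, (5) and (7) give $t^2m(k+t)\le\|w\|_2^2\le Cm(k)/h(\rho)^2$. So $m(k+C_1/h(\rho))\le|B_{\rho/2}|$ for a suitable $C_1=C_1(d,\Lambda)$.

Second, by (4), the double integral in (7) at level $k+t$ is at least $\Lambda^{-1}tL(\rho)\int(\psi-k-t)_+$. So $\psi\le k+t$ if $tL(\rho)>\Lambda$.

Put $\rho_n=2^{-n}$, $k_0=0$ and $k_{n+1}=k_n+C_1/h(\rho_n)$. By the first consequence, $m(k_n)\le|B_{\rho_n}|$. Let $n_*\le\infty$ be the first $n\ge1$ with $L(\rho_n)>1/4$. For $1\le n<n_*$,
$$h(\rho_{n-1})\le\tfrac14K(\rho_n)+L(\rho_n)\le\tfrac12h(\rho_n).$$
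Hence $k_n\le2C_1$ for all finite $n\le n_*$. If $n_*=\infty$, then $\psi\le2C_1$. Otherwise the second consequence gives $\psi\le2C_1+4\Lambda$. ∎

**Lemma 6 (local boundedness).** *Let $\mathcal E$ be normalized, let $v$ be subharmonic in $B_3$, and let $F\ge0$. Suppose that for a.e. $x\in B_2$,*
$$\int_{B_3^c}v_+(y)J(x,y)\,dy\le F+\int_{\mathbb R^d} v_-(y)J(x,y)\,dy.\tag{8}$$
*Then $\sup_{B_1}v\le C\|v_+\|_{L^2(B_3)}+CF$.*

*Proof.* Let $\epsilon=\epsilon(d,\Lambda)$ be small. Take $M>\epsilon^{-1}\|v_+\|_{L^2(B_3)}+2F$ and replace $v$ by $v/M-G_{B_3}1$. The new function satisfies (8) with $F=1/2$. It also satisfies $\|v_+\|_{L^2(B_3)}\le\epsilon$ and
$$\mathcal E(v,\varphi)\le-\int\varphi\tag{9}$$
for nonnegative test functions in $B_3$. By Lemma 5, it suffices to show that this new $v$ is at most $1$ on $B_1$.

Put
$$r_n=1+2\cdot4^{-n},\qquad k_n=1-2^{-n},\qquad U_n=\int_{B_{r_n}}(v-k_n)_+^2,\qquad b=8^{d+2}.$$
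We prove $U_n\le\epsilon^2b^{-2n}$ by induction. This holds for $n=0$; assume it up to $n$.

Let $w=(v-k_{n+1})_+$, $B=B_{r_n}$ and $E=B\cap\{w>0\}$. Define $\rho\le3$ by $|B_\rho|=|E|$, and note that $|E|\le4^{n+1}U_n$. We may assume $\rho>0$. Let $\eta$ be a $2\cdot4^n$-Lipschitz cutoff equal to $1$ on $B_{r_{n+1}}$ and to $0$ outside $B_{1+4^{-n}}$.

*Pairs with one point outside $B$.* Suppose $\eta(x)>0$ and $y\in B_{r_m}\setminus B_{r_{m+1}}$ with $m<n$. Then $|x-y|\ge4^{-m-1}$, so by (1),
$$\int_{B_3\setminus B}w(y)J(x,y)\,dy\le C\sum_{m<n}4^{m(d+2)}U_m^{1/2}\le C\epsilon\le\tfrac12 .$$
By (8), the pairs with one point outside $B$ therefore contribute to $\Gamma_\eta(w)$ at most
$$\int\eta(x)^2w(x)\Big(1+\int v_-(y)J(x,y)\,dy\Big)dx .$$
In (2) this is absorbed by (9) and by the double integral on the left, since $v_-\le(v-k_{n+1})_-$.

*The remaining terms.* Only pairs in $E\times E$ contribute. Using $2w(x)w(y)\le w(x)^2+w(y)^2$ on this set, we obtain
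$$\mathcal E(\eta w,\eta w)\le C16^nU_n\Big(a+\sup_{x\in E}\int_E|x-y|^2j(|x-y|)\,dy\Big).$$
The term $a$ and the region $|x-y|<\rho$ together contribute at most $\rho^2K(\rho)$ to the bracket. For $\rho\le s\le6$, (1) gives
$$s^2j(s)\le Cs^{1-d}h(s)\le C\rho^{1-d}h(\rho).$$
Since $|E|=|B_\rho|$, the bracket is at most $C\rho h(\rho)$.

On the other hand, (5) gives $\mathcal E(\eta w,\eta w)\ge ch(\rho)U_{n+1}$. Cancelling $h(\rho)$,
$$U_{n+1}\le C16^n\rho\,U_n\le C64^nU_n^{1+1/d}\le C\epsilon^{2/d}\epsilon^2b^{-2n}.$$
For small $\epsilon$ the induction closes. Hence $U_n\to0$, and $v\le1$ on $B_1$. ∎

**Lemma 7 (lower bound by one jump).** *If $u\ge0$ is superharmonic in $B(z,r)$, then*
$$\inf_{B(z,r/4)}u\ge\frac c{h(r)}\int u(y)\,j(|y-z|+r)\,dy .$$

*Proof.* Take $z=0$, $r=4$ and $h(1)=1$. Let $T=\int u(y)j(|y|+4)\,dy$, which we may assume positive. Put $k=\theta T$ and $v=k-u$, where $0<\theta\le1/(2\Lambda^2)$. Since $\int j(|y|+4)\,dy\le L(4)\le1$,
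$$\int v_-(y)J(x,y)\,dy\ge\frac{T-k}\Lambda\ge\frac T{2\Lambda}\qquad(x\in B_4).$$
Apply (2) at level $0$, with a cutoff supported in $B_4$ and equal to $1$ on $B_3$. Since $v_+\le k$,
$$\frac T{2\Lambda}\int_{B_3}v_+\le\Gamma_\eta(v_+)\le Ck^2,\qquad\text{so}\qquad\int_{B_3}v_+^2\le C\theta k^2 .$$
The left side of (8) is at most $\Lambda kL(1)\le T/(2\Lambda)$, so (8) holds with $F=0$. Lemma 6 gives $v\le C\sqrt\theta\,k$ on $B_1$. For small $\theta$, this means $u\ge\theta T/2$ on $B_1$. ∎

**Lemma 8 (mean value inequality).** *If $u\ge0$ is harmonic in $B_r$ and $0<p\le1$, then*
$$\sup_{B_{r/2}}u\le C_p\Big(r^{-d}\int_{B_r}u^p\Big)^{1/p}.$$

*Proof.* First let $\mathcal E$ be normalized and $u$ harmonic in $B_5$. Fix a finite $1$-dense subset $Z$ of the sphere of radius $4$. For $|y|\ge4$ there is $z\in Z$ with $|y-z|\le|y|-3$. Then $|x-y|\ge|y-z|+1$ for all $x\in B_2$. Applying Lemma 7 on the balls $B(z,1)$, we get for $x\in B_2$
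$$\int_{B_3^c}u(y)J(x,y)\,dy\le Cj(1)\int_{B_4}u+C\sum_{z\in Z}\inf_{B(z,1/4)}u\le C\|u\|_{L^2(B_5)} .$$
Lemma 6 now gives $\sup_{B_1}u\le C\|u\|_{L^2(B_5)}$.

For the stated inequality take $r=1$ and write $S(t)=\sup_{B_t}u$. Rescaling the last estimate and using Young's inequality, we obtain for $\frac12\le s<t\le1$
$$S(s)\le C(t-s)^{-d/2}\|u\|_{L^2(B_t)}\le\tfrac12S(t)+C_p(t-s)^{-d/p}\|u\|_{L^p(B_1)} .$$
Iterate along $s_n=1-\tau^n/2$, where $\tau^{d/p}=3/4$. The remainder tends to zero because $u$ is bounded. ∎

Lemmas 7 and 8, applied on $B(x,s/2)$, give a first Harnack inequality. If $q(s)>0$ and $u\ge0$ is harmonic in $B(x,s)$, then
$$\sup_{B(x,s/8)}u\le Cs^{-d}\int_{B(x,s/2)}u\le\frac C{q(s)}\inf_{B(x,s/8)}u.\tag{10}$$

## 4. Proof of Theorem 2

**Lemma 9.** *There is $\delta_0=\delta_0(d,\Lambda)\in(0,\frac12)$ with the following property. If $L(s)\le\delta_0K(s)$ and $u\ge0$ is harmonic in $B_{15\sqrt d\,s}$, then $\sup_{B_s}u\le C\inf_{B_s}u$.*

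*Proof.* Normalize with $s=1$. Adding a constant, which we later send to zero, we may assume $\inf u>0$. Put $f=\log u$ and $Q=(-3,3)^d$. Multiply $u$ by a constant so that $\int_Qf=0$.

*Lower bound.* By (6) and (1), $\int_Qf^2\le C$. For $0<k<1$, Chebyshev's inequality gives $\|(k-u)_+\|_{L^2(B_3)}\le Ck/|\log k|$. Apply Lemma 6 to $k-u$ with $F=\Lambda k\delta_0$:
$$\sup_{B_1}(k-u)\le Ck\big(|\log k|^{-1}+\delta_0\big).$$
Fixing $k$ and $\delta_0$ small gives $\inf_{B_1}u\ge k/2$.

*Upper bound.* Let $\rho=\sup\{t\in(0,1]:\kappa(t)\le\frac12\}$, with $\rho=0$ if the set is empty. If $\rho>0$, then $K-L$ vanishes at $\rho$ and is positive on $(\rho,1]$. Its right derivative at $\rho$ is therefore nonnegative:
$$2\omega\rho^{d-1}j(\rho+)-2K(\rho)/\rho\ge0 .$$
Hence $q(\rho)\ge1/(2\omega)$.

Consider a subcube of $Q$ of diameter $t$. If $t\le\rho/8$, the oscillation of $f$ on it is at most $C$, by (10). If $t>\rho/8$, then $\kappa(t)\ge c$ by (1), and the mean oscillation is at most $C$, by (6). Thus $\|f\|_{\mathrm{BMO}(Q)}\le C$.

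The John–Nirenberg inequality [JN] gives $\int_Qe^{p|f|}\le C$ for some $p=p(d,\Lambda)\in(0,1)$. Lemma 8 yields $\sup_{B_1}u\le C$. ∎

*Proof of Theorem 2.* Normalize with $r=1$ and write $\kappa=\kappa(1)=K(1)$. Fix $\theta=\theta(d,\Lambda)>0$ with $15\sqrt d\,\theta\le1$ and $4\theta^2\le\delta_0$. Put $s=\theta\sqrt\kappa$. For $t\in[s,1]$,
$$h(t)\le t^{-2}K(1)+L(1)\le2\theta^{-2}.$$

Suppose first that $t^dj(t)\ge(2\omega)^{-1}(s/t)^3$ for some $t\in[s,1]$. Then $q(t)\ge c(s/t)^3$. Chaining (10) at scale $t$ gives
$$\log H(1)\le Ct^{-1}\big(1+\log(t/s)\big)\le C/s .$$

Otherwise, integration gives
$$\int_{s\le|y|<1}j(|y|)\,dy\le1,\qquad\int_{s\le|y|<1}|y|^2j(|y|)\,dy\le\frac{s^2}2\le\frac\kappa2 .$$
Thus $L(s)\le2$ and $s^2K(s)\ge\kappa/2$. It follows that $L(s)\le4\theta^2K(s)\le\delta_0K(s)$. Chaining Lemma 9 again gives $\log H(1)\le C/s$.

For optimality take $a=\Lambda=1$ and $j=k^2|B_R|^{-1}1_{(0,R)}$, with $R>4$. Let $u=(e^{kx_1}+c_R)1_{B_2}$, where $c_R>0$ is determined by $c_R|B_R|=\int u$. Then $\mathcal Lu=0$ in $B_2$. As $R\to\infty$ we have $c_R\to0$, so $\liminf H(1)\ge e^{2k}$, while $\kappa(1)\to(1+k^2)^{-1}$. ∎

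## 5. Sufficiency of (A) and (B)

In this section and the next, $\mathcal E$ is normalized and $\kappa=\kappa(1)=K(1)$.

**Lemma 10.** *If $u\ge0$ is harmonic in $B_5$, then*
$$\sup_{B_1}u\le C\sqrt\kappa\,\sup_{B_5}u+C\sup_{x\in B_4}\int_{|y-x|\ge1}u(y)j(|x-y|)\,dy .$$

*Proof.* Call the two suprema on the right $S$ and $F$. Take a cutoff $\eta$ supported in $B_4$ and equal to $1$ on $B_3$. By (2) and (5), $c\|\eta u\|_2^2\le\Gamma_\eta(u)$.

The local term and the pairs with $|x-y|<1$ contribute at most $C\kappa S^2$. Since $(\eta(x)-\eta(y))^2\le\eta(x)^2+\eta(y)^2$, the other pairs contribute at most $CF\|\eta u\|_2$. Hence $\|u\|_{L^2(B_3)}\le C\sqrt\kappa S+CF$. The left side of (8) is at most $\Lambda F$, so Lemma 6 completes the proof. ∎

**Proposition 11.** *If (A) and (B) hold at $r=1$ with an integer $N\ge2$, then $H(M)\le C_N$, where $M=20N+2$.*

*Proof.* Let $u\ge0$ be harmonic in $B_M$. Put $S(t)=\sup_{B_t}u$ and $T=\int u(y)j(|y|+4)\,dy$. For $x\in B_M$ and $|x-y|\ge1$, (A) gives $j(|x-y|)\le N^{M+4}j(|y|+4)$. Translates of Lemma 10 therefore yield
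$$S(t)\le C\sqrt\kappa\,S(t+5)+C_NT\qquad(1\le t\le M-5).$$
After $2N$ steps,
$$S(1)\le C_N\kappa^NS(M/2)+C_NT .$$
By Lemma 8, (A) and (B),
$$S(M/2)\le C\int_{B_M}u\le\frac{CT}{j(M+4)}\le\frac{C_NT}{j(1)}\le C_N\kappa^{-N}T .$$
Hence $S(1)\le C_NT$. By Lemma 7, $T\le C\inf_{B_1}u$. Chaining the resulting Harnack inequality proves the claim. ∎

## 6. Necessity

**Proposition 12.** *For each $H\ge1$ there are $\varepsilon_H>0$ and $N_H\ge2$, depending only on $d,\Lambda,H$, with the following property. If $H(1)\le H$ and $\kappa\le\varepsilon_H$, then*
$$j(s)\le N_H\,j(s+1)\quad\text{for all }s\ge5,\qquad\text{and}\qquad j(5)\ge N_H^{-1}e^{-C/\sqrt\kappa}.$$

*Proof.* **Step 1: a nearby source.** Let $v=G_{B_{17}}1_{B_1}$ and $V=\|v\|_{L^2(B_2^c)}$. By Lemma 5, $0\le v\le C$. The function $v$ is superharmonic in $B_{17}$ and harmonic in $B_{17}\setminus\overline{B_1}$.

Take a $1$-Lipschitz cutoff $\eta$ that vanishes on $B_{13}$ and equals $1$ on $B_{17}\setminus B_{14}$. The Harnack inequality applies to $v$ on $B(x,1)$ whenever $3\le|x|\le15$. Chaining outward along rays gives $\sup_{B_{14}\setminus B_2}v\le C_H\|\eta v\|_2$. Hence
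$$V\le C_H\|\eta v\|_2 .$$

Since $\mathcal E(v,\eta^2v)=\int_{B_1}\eta^2v=0$, (2) with $D=\mathbb R^d$ and (5) give $c\|\eta v\|_2^2\le\Gamma_\eta(v)$. The local term and the pairs with both points in $B_{17}\setminus B_2$ contribute at most $CK(34)V^2\le C\kappa V^2$. A pair with one point in $B_2$ contributes only if the other lies outside $B_{13}$. Such pairs give at most $Cj(11)V$. Thus
$$V^2\le C_H\kappa V^2+C_Hj(11)V .$$
For small $\varepsilon_H$ we conclude that
$$V\le C_H\,j(11).\tag{11}$$

We now bound $V$ from below in two ways. With $\varphi=(1-|x|)_+$,
$$\int_{B_1}v=\mathcal E(v,v)\ge\frac{\mathcal E(v,\varphi)^2}{\mathcal E(\varphi,\varphi)}\ge c .$$
Lemma 7 on $B(3e_1,1)$ therefore gives $V\ge cj(5)$.

Also, since $v\le C$, we have $v\ge c$ on a subset of $B_1$ of measure at least $c$. By Chebyshev's inequality, $v\le CV$ on at least half of $B_3\setminus B_2$. Apply (6) to $v+\delta$ on $B_3$ and let $\delta\to0$. This gives $V\ge ce^{-C/\sqrt\kappa}$.

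Combining these two bounds with (11),
$$j(5)\le C_H\,j(11),\qquad j(11)\ge c_He^{-C/\sqrt\kappa}.\tag{12}$$
In particular the second assertion holds.

**Step 2: a distant source.** For $s\ge6$ put $g=1_{B((s+6)e_1,1)}$. On $B_{10}$ define $f(x)=\int g(y)J(x,y)\,dy$, so that $f\le Cj(s-5)$. The function
$$u=g+G_{B_{10}}f$$
is nonnegative and harmonic in $B_{10}$. By Lemma 5, $u\le Cj(s-5)$ on $B_{10}$.

The support of $g$ is at distance at least $s+1$ from $B_4$, and $j(1)\le C\kappa$. Lemma 10 therefore gives
$$\sup_{B_1}u\le C\sqrt\kappa\,j(s-5)+Cj(s+1).$$
Lemma 7 on $B(8e_1,1)$ gives $u\ge cj(s)$ on $B(8e_1,1/4)$. Chaining from $8e_1$ to $0$, we obtain
$$j(s)\le C_H\,j(s+1)+C_H\sqrt\kappa\,j(s-5)\qquad(s\ge6).\tag{13}$$

**Step 3: induction on the distance.** Choose $N_H\ge\max(2,2C_H,c_H^{-1})$, with the constants from (12) and (13). Then decrease $\varepsilon_H$ so that $C_H\sqrt{\varepsilon_H}\,N_H^5\le\frac12$.

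By (12), the inequality $j(s)\le N_Hj(s+1)$ holds on $[5,10]$. Suppose it holds on $[5,n]$ with $n\ge10$, and let $s\in(n,n+1]$. Then $j(s-5)\le N_H^5j(s)$, so the last term in (13) is at most $j(s)/2$. Hence $j(s)\le2C_Hj(s+1)\le N_Hj(s+1)$. ∎

## 7. Proof of Theorem 1

By Theorem 2, $H$ is bounded on compact subsets of $(0,\infty)$. We use this to move the finite nonzero endpoint of $I$, if there is one, by a fixed factor. The implication 2 ⇒ 1 is trivial.

**1 ⇒ 5.** There is $H<\infty$ with $H(r/5)\le H$ for all $r\in I$. Put $\varepsilon=\min(\varepsilon_H/25,\frac12)$. If $r\in I$ and $\kappa(r)\le\varepsilon$, then $\kappa(r/5)\le\varepsilon_H$. Proposition 12 at scale $r/5$ gives (A) with constant $N_H^5$. Together with (1), it also gives $q(r)\ge N_H^{-1}e^{-C/\sqrt{\kappa(r)}}$. This proves 5.

**5 ⇒ 4.** Let $r\in I$ with $\kappa(r)\le\varepsilon$. Let $\ell$ be the infimum of those $s\in I\cap(0,r]$ for which $\kappa\le\varepsilon$ on $[s,r]$.

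If $\ell>0$, then $q(\ell)\ge c_0$ for some $c_0>0$ independent of $r$. Indeed, either $\kappa(\ell)=\varepsilon$, or $I=[1,\infty)$ and $\ell=1$. In the second case $L(1)>0$, so $q(1)>0$.

Now normalize with $r=1$, and write $\kappa=\kappa(1)$ and $\beta=\log_2N$. For positive $s\in[\ell,1]$, (A) gives $j(s)\le Nj(2s)$. Iterating this, and integrating the last identity in (1), we get for all such $s$
$$j(1)\ge N^{-1}s^\beta j(s),\qquad h(s)\le1/s .$$

Put $s_0=\kappa/2$. If $\ell>s_0$, then $j(\ell)\ge c_0\ell^{-d}h(\ell)\ge c_0$, and so $j(1)\ge c_0N^{-1}s_0^\beta$.

If $\ell\le s_0$, then $s_0^2K(s_0)\le s_0=\kappa/2$. Therefore
$$\frac\kappa2\le K(1)-s_0^2K(s_0)=\int_{s_0\le|y|<1}|y|^2j(|y|)\,dy\le|B_1|\,Ns_0^{-\beta}j(1).$$

In both cases $q(r)\ge c_1\kappa(r)^{\beta+1}$, with $c_1>0$ independent of $r$. Thus 4 holds with the constant $\max(N,\varepsilon^{-1},c_1^{-1},\beta+2)$.

**4 ⇒ 2.** Increasing $N$ preserves 4, so assume that $N$ is an integer. Put $M=20N+2$ and let $r\in I$. If $\kappa(r)<1/N$, Proposition 11 gives $H(Mr)\le C_N$. Otherwise $\kappa(Mr)\ge1/(NM^2)$, and Theorem 2 gives $H(Mr)\le C_N$. Hence $H$ is bounded on $MI$, and therefore on $I$.

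**Equivalence with 3.** Let $\mathcal E$ be the form of $X$, that is, the form with $\Lambda=1$. It suffices to prove
$$H(r)\le H_X(r/2)^2,\qquad H_X(r)\le H(r/2)^2.\tag{14}$$

For functions in $C_b^\infty$, both notions of harmonicity are equivalent to $\mathcal Lu=0$, by integration by parts and Dynkin's formula. By translation invariance, mollifying a bounded function preserves either notion on a slightly smaller set.

Let $u\ge0$ be bounded and harmonic, in either sense, in $B_{7r/4}$. Its mollifications at small scales are harmonic in both senses in $B_{3r/2}$. The balls $B(x,r/2)$ with $|x|<r/2$ cover $B_r$, and they all contain $0$. Applying the Harnack inequality on these balls and passing to the limit gives the first inequality in (14). It also gives the second for bounded functions, with essential suprema and infima.

For a bounded $X$-harmonic function, bounds that hold a.e. in $B_r$ hold everywhere in $B_r$. There are two cases.

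- If $X$ is not compound Poisson, it has a Gaussian part or an infinite absolutely continuous Lévy measure. So $X_t$ has a density [S, Theorem 27.7]. Let $t\to0$ in $u(x)=\mathbb E_xu(X_{t\wedge\tau_{B_r}})$.
- If $X$ is compound Poisson, stopping at the first jump gives $u=u*j/\|j\|_{L^1(\mathbb R^d)}$ in $B_r$. So $u$ is continuous there.

Finally, let $u\ge0$ be $X$-harmonic in $B_{2r}$ but unbounded. Put $\tau=\inf\{t\ge0:X_t\notin B_{7r/4}\}$. The functions $u_n(x)=\mathbb E_x[(u\wedge n)(X_\tau)]$ are bounded and harmonic in $B_{7r/4}$, and they increase to $u$. This proves (14) and completes the proof of Theorem 1. ∎

## 8. Subordinate Brownian motions

*Proof of Corollary 3.* Put $\lambda=r^{-2}$. Integrating the Gaussian density gives
$$h(r)\asymp a\lambda+\int(1\wedge\lambda t)\,\mu(dt)\asymp\phi(\lambda),\qquad K(r)\asymp a\lambda+\int\min\{\lambda t,(\lambda t)^{-d/2}\}\,\mu(dt).$$
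Also $\lambda\phi'(\lambda)=a\lambda+\int\lambda te^{-\lambda t}\mu(dt)$. Splitting the integral at $\lambda t=T$, we find that for all $T\ge1$
$$c\,\iota(\lambda)\le\kappa(r)\le C\big(e^T\iota(\lambda)+T^{-d/2}\big).\tag{15}$$
So $\kappa$ is small exactly when $\iota$ is small.

Assume condition 4 of Theorem 1. For small $\iota$ it gives (A) and $r^dj(r)\ge c\phi(\lambda)(c\iota(\lambda))^N$. This implies the stated condition with a larger $N$.

Conversely, assume the stated condition. Choose $\varepsilon\le\frac12$ so that $\kappa\le\varepsilon$ implies $\iota<1/N$. When $\kappa=\varepsilon$, (15) bounds $\iota$ from below, and hence $q$ is bounded from below. Thus condition 5 holds.

If $\phi$ is complete, then $\mu$ has a completely monotone density. So $j$ is a mixture of the kernels
$$Y_m(s)=\int_0^\infty(4\pi t)^{-d/2}e^{-m^2t-s^2/4t}\,dt=s^{1-d/2}\int_0^\infty(4\pi\tau)^{-d/2}e^{-s(m^2\tau+1/(4\tau))}\,d\tau,\qquad m>0 .$$
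The second formula shows that $Y_m$ is log-convex for $d\ge2$. For $d=1$, $Y_m(s)=e^{-ms}/(2m)$. Hence $j$ is log-convex, unless it is zero, and $j(s)/j(s+r)$ is non-increasing in $s$. It therefore suffices to check (A) at $s=r$. ∎

*Proof of Corollary 4(a).* Put $R_k=2^{-k^3}$ and $t_k=4^{-k}R_k^2$. Take $a=0$ and
$$\mu(dt)=\sum_{k\ge1}\Big(R_k\,t^{-3/2}1_{\{t>R_k^2\}}\,dt+2^{-kd_0}\delta_{t_k}(dt)\Big).$$
This is the Lévy measure of a subordinator, and it has infinite mass. The $k$-th density and the $k$-th atom contribute to $j$, respectively,
$$f_k(s)\asymp R_k(R_k+s)^{-d-1},\qquad g_k(s)=(4\pi)^{-d/2}\,2^{k(d-d_0)}R_k^{-d}e^{-s^2/4t_k}.$$

Let $d\le d_0$. Then $g_k\le Cf_k$, so $j(s)\asymp\sum_kR_k(R_k+s)^{-d-1}$. Thus $s^{d+1}j(s)$ is comparable to an increasing function. Consequently $j(s)\le Cj(2s)$ and $K(r)\le Cr^dj(r)$. So (A) holds at every scale and $q\ge c\kappa$. Condition 4 follows.

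Let $d>d_0$. The $k$-th density contributes at most $C\min\{R_k\sqrt\lambda,(R_k\sqrt\lambda)^{-1}\}$ to $\lambda\phi'(\lambda)$, and the atoms have finite total mass. Hence $\lambda\phi'(\lambda)$ is bounded. Since $\phi(\lambda)\to\infty$, we have $\iota(\lambda)\to0$ as $\lambda\to\infty$.

Fix $T\ge1$ and let $s=T\sqrt{t_k}$. The terms $f_i(s)$ with $i\le k$ and $g_i(s)$ with $i<k$ sum to $O(R_k^{-d})$. The terms with $i>k$ sum to $O(R_{k+1}s^{-d-1})=o(R_k^{-d})$. Thus $j(s)\sim g_k(s)$ as $k\to\infty$. The same holds with $2T$ in place of $T$, so
$$\frac{j(T\sqrt{t_k})}{j(2T\sqrt{t_k})}\longrightarrow e^{3T^2/4}.$$
Since $T$ is arbitrary, the condition of Corollary 3 fails on $(0,1]$ for every $N$. ∎

*Proof of Corollary 4(b).* Take
$$\phi_1(\lambda)=\log(1+\lambda),\qquad\phi_2(\lambda)=\int_0^1(1-e^{-\lambda t})\frac{dt}t .$$
Both vanish at $0$, and their derivatives $(1+\lambda)^{-1}$ and $(1-e^{-\lambda})/\lambda$ are comparable. So $\phi_1\asymp\phi_2$. In both cases $\iota(\lambda)\asymp1/\log(2+\lambda)$.

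The function $\phi_1$ is complete, with $\mu(dt)=t^{-1}e^{-t}dt$ and $j(s)\asymp s^{-d}$ on $(0,2]$. Corollary 3 gives $\mathrm{EHI}((0,\infty))$.

For $\phi_2$ the measure $\mu$ is supported in $(0,1]$, so $0<j(s+r)\le e^{-sr/2}j(s)$. Thus (A) fails for every $r$ and every $N$. Since $\iota(\lambda)\to0$ as $\lambda\to\infty$, Corollary 3 shows that $\mathrm{EHI}((0,1])$ fails. ∎

## References

[BC] R. F. Bass, Z.-Q. Chen, Regularity of harmonic functions for a class of singular stable-like processes, *Math. Z.* 266 (2010).

[BM] M. T. Barlow, M. Murugan, Stability of the elliptic Harnack inequality, *Ann. of Math.* 187 (2018).

[CC] S. Cao, Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2410.20719.

[CCV] L. Caffarelli, C. H. Chan, A. Vasseur, Regularity theory for parabolic nonlinear integral operators, *J. Amer. Math. Soc.* 24 (2011).

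[CKW] Z.-Q. Chen, T. Kumagai, J. Wang, Elliptic Harnack inequalities for symmetric non-local Dirichlet forms, *J. Math. Pures Appl.* 125 (2019).

[Co] M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, *J. Funct. Anal.* 272 (2017).

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, Nonlocal Harnack inequalities, *J. Funct. Anal.* 267 (2014).

[G] T. Grzywny, On Harnack inequality and Hölder regularity for isotropic unimodal Lévy processes, *Potential Anal.* 41 (2014).

[GK] T. Grzywny, M. Kwaśnicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal Lévy processes, *Stochastic Process. Appl.* 128 (2018).

[JN] F. John, L. Nirenberg, On functions of bounded mean oscillation, *Comm. Pure Appl. Math.* 14 (1961).

[KM] P. Kim, A. Mimica, Harnack inequalities for subordinate Brownian motions, *Electron. J. Probab.* 17 (2012).

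[KSV] P. Kim, R. Song, Z. Vondraček, Potential theory of subordinate Brownian motions revisited, arXiv preprint, February 2011.

[M] J. Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes, arXiv:2511.08956.

[MM] J. Malmquist, M. Murugan, Counterexamples to elliptic Harnack inequality for isotropic unimodal Lévy processes, arXiv:2209.09778.

[Mo] J. Moser, On Harnack's theorem for elliptic differential equations, *Comm. Pure Appl. Math.* 14 (1961).

[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[W] T. Watanabe, The isoperimetric inequality for isotropic unimodal Lévy processes, *Z. Wahrsch. Verw. Gebiete* 63 (1983).
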